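\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{An Explicit Formula for the Limits of Landau-de Gennes Minimizers on Planar Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider minimizers of the Landau-de Gennes energy on a simply-connected planar domain with non-contractible Dirichlet data. Golovaty and Montero showed that, as the elastic constant tends to zero, a subsequence converges to a projection-valued harmonic map with one defect. They conjectured that the regular part $\psi_0$ of the stream function of this map is smooth. We give an explicit convergent formula for the limit near its defect, in terms of a rotation, a holomorphic function and a sequence of complex numbers, and we show that all values of these data occur. It follows that $\psi_0\in C^{1,\sqrt2-1}$, that $\nabla\psi_0$ vanishes at the defect, and that $\psi_0$ is smooth only when the limit takes values in a closed geodesic. In particular, the conjecture is false. For an open and dense set of boundary data, the exponent $\sqrt2-1$ is attained and the whole family of minimizers converges.
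\end{abstract}

\section{Introduction}

This paper is concerned with the maps that arise from minimizers of the Landau-de Gennes energy when the elastic constant tends to zero. The setting is that of Golovaty and Montero \cite{GM}. Fix a bounded, simply-connected domain $\Omega\subset\R^2=\mathbb C$ with smooth boundary. For maps $u$ from $\Omega$ to the symmetric $3\times3$ matrices of unit trace, let
$$
E_\eps(u)=\int_\Omega\left(\frac{|\nabla u|^2}{2}+\frac{W(u)}{\eps^2}\right),\qquad W(u)=\frac12\tr\left((u-u^2)^2\right).
$$
The zero set of $W$ is the projective plane $\cP=\{n\otimes n: n\in\mathbb S^2\}$. We write $\cG$ for the set of smooth non-contractible loops $g:\partial\Omega\to\cP$, with the $C^\infty$ topology. Given $g\in\cG$, we let $u_\eps$ be any minimizer of $E_\eps$ with boundary values $g$.

By \cite[Theorem 1.1 and Section 3]{GM} (see also \cite{Can,MRV2}), every sequence $\eps\to0$ has a subsequence along which $u_\eps\to u_0$ strongly in $W^{1,2}(\Omega\setminus B_\rho(a))$ for all $\rho>0$. Here $a$ is a point of $\Omega$, and $u_0$ is a $\cP$-valued map that locally minimizes the Dirichlet integral in $\overline\Omega\setminus\{a\}$ and satisfies
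\begin{equation}\label{upper}
\frac12\int_{\Omega\setminus B_\rho(a)}|\nabla u_0|^2\le\frac\pi2\ln\frac1\rho+C\qquad(0<\rho<1).
\end{equation}
We call $u_0$ a {\em limiting map} and $a$ its {\em defect}. Theorem 1.2 of \cite{GM} describes $u_0$ through its current. In polar coordinates centered at $a$,
\begin{equation}\label{current}
j(u_0):=u_0\nabla u_0-(\nabla u_0)u_0=\frac{\hat\theta}{2\pi r}\Lambda_0+\nabla^\perp\psi_0,
\end{equation}
where $\Lambda_0$ is a constant antisymmetric matrix and $\psi_0\in W^{1,2}\cap L^\infty(\Omega)$. It is conjectured there that $\psi_0$ is smooth, and the condition $\nabla\psi_0(a)=0$ is singled out as the further property needed to renormalize the energy.

Our first result is a formula for $u_0$ near $a$. To state it, let $\cI=\Z\setminus\{-1,0\}$ and
$$
\sigma_j=\sqrt{j(j+1)},\qquad p_j=2j+1+2\sigma_j.
$$
For a summable sequence $y=(y_j)_{j\in\cI}$ set
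\begin{equation}\label{tau}
\tau(y)=\sum_{I\subset\cI\ \text{finite}}\kappa_I\prod_{j\in I}y_j,\qquad
\kappa_I=\prod_{j,k\in I,\ j<k}\left(\frac{p_j-p_k}{p_j+p_k}\right)^2,
\end{equation}
where the empty set contributes $1$. Call a complex sequence $c=(c_m)_{m\ge1}$ {\em admissible} if $|c_m|\le K^m$ for some $K$. For such $c$, put $c_{-1-m}=\overline{c_m}$ and, for small $w\neq0$,
\begin{equation}\label{formula}
\zeta_j=c_j|w|^{\sigma_j}e^{i(j+\frac12)\arg w},\qquad
G_c(w)=e^{\frac i2\arg w}\,\frac{\tau\big((j\zeta_j)_{j\in\cI}\big)}{\tau\big(((j+1)\zeta_j)_{j\in\cI}\big)}.
\end{equation}
Let $n_c\in\mathbb S^2$ be the vector with stereographic coordinate $(n_1+in_2)/(1+n_3)=G_c$. We shall see that $n_c$ changes sign when $\arg w$ increases by $2\pi$, so that $U_c=n_c\otimes n_c$ is single-valued. For example, if $c_m=0$ for $m\ge2$, then
$$
G_c=e^{\frac i2\arg w}\,\frac{1+\zeta-2\bar\zeta-\frac94|\zeta|^2}{1+2\zeta-\bar\zeta-\frac94|\zeta|^2},\qquad \zeta=c_1|w|^{\sqrt2}e^{\frac{3i}2\arg w}.
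$$

\begin{theorem}\label{thm_formula}
Let $u_0$ be a limiting map with defect $a$. There are a rotation $R\in SO(3)$, a function $f(z)=z+O(z^3)$ holomorphic near $0$, and an admissible sequence $c$ such that, for all small $z\ne0$,
\begin{equation}\label{rep}
u_0(a+z)=R\,U_c(f(z))\,R^T.
\end{equation}
These data are unique up to replacing $(R,c)$ by $(R\,\mathrm{diag}(-1,-1,1),-c)$.
\end{theorem}

The formula determines the exact regularity of $\psi_0$. Note that $m<\sigma_m<m+1$ for every $m\ge1$, so none of the exponents $\sigma_m$ is an integer.

\begin{theorem}\label{thm_reg}
For every limiting map, $\psi_0\in C^{1,\sqrt2-1}(\overline\Omega)$ and $\nabla\psi_0(a)=0$. Moreover, exactly one of the following holds.
\begin{enumerate}
\item[(i)] We have $c=0$, the map $u_0$ takes values in a closed geodesic of $\cP$, and $\psi_0\in C^\infty(\overline\Omega)$. In this case $g$ takes values in the same geodesic and has winding number $\pm1$ in it.
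\item[(ii)] There is a first index $m\ge1$ with $c_m\ne0$. Then $\psi_0\in C^{m,\sigma_m-m}(\overline\Omega)$, but $\psi_0$ is not of class $C^{m,\alpha}$ near $a$ for any $\alpha>\sigma_m-m$.
\end{enumerate}
\end{theorem}

Thus the conjecture of \cite{GM} fails for every $g$ whose image is not contained in a closed geodesic. For most boundary data the worst case $m=1$ occurs, and there is no need to pass to a subsequence.

\begin{theorem}\label{thm_generic}
There is an open and dense set $\mathcal U\subset\cG$ such that each $g\in\mathcal U$ has exactly one limiting map $u_0$, and this map has $c_1\ne0$. Hence, for $g\in\mathcal U$ and any choice of minimizers, $u_\eps\to u_0$ in $W^{1,2}(\Omega\setminus B_\rho(a))$ as $\eps\to0$ for every $\rho>0$, and $\psi_0\notin C^{1,\alpha}$ for $\alpha>\sqrt2-1$.
\end{theorem}

Uniqueness does not hold for all $g$. Suppose that $g$ winds three times around the geodesic $\{n_3=0\}$. Conjugation by $\mathrm{diag}(1,1,-1)$ preserves $g$ and $E_\eps$, and its fixed points in $\cP$ are that geodesic and one isolated point. By Theorem \ref{thm_reg} it cannot fix $u_0$, so there are at least two limiting maps.

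Our last result shows that Theorem \ref{thm_formula} lists exactly the possible behaviors at a defect. In particular, every $m\geq1$ occurs in Theorem \ref{thm_reg}.

\begin{theorem}\label{thm_converse}
Let $R\in SO(3)$, let $f(z)=z+O(z^3)$ be holomorphic near $0$, let $c$ be admissible, and set $v(z)=R\,U_c(f(z))R^T$. If $\rho$ is small enough, then $v$ is the only limiting map for the domain $B_\rho(0)$ and the boundary data $v|_{\partial B_\rho(0)}$.
\end{theorem}

The potential enters the proofs only through the convergence theorem quoted above and through its invariance under rotations. The four theorems therefore apply to any invariant potential for which that convergence theorem holds. The formula \eqref{rep} is local, and we do not determine which of the data $g$ permitted by Theorem \ref{thm_reg}(i) actually give $c=0$.

Let us compare these results with earlier work. For maps into the circle, the limit in the Ginzburg-Landau theory of Bethuel, Brezis and H\'elein \cite{BBH} is explicit; this corresponds to $c=0$. For maps into $\cP$, it was shown in \cite{GM} and by Canevari \cite{Can} that $u_0(a+re^{i\theta})$ tends to a closed geodesic along a sequence $r\to0$. Monteil, Rodiac and Van Schaftingen \cite{MRV1,MRV2} treated general compact targets. They proved that the limit minimizes a renormalized energy and that its Hopf differential has no residue, and they identified the limit for geodesic data on a disk. We use these facts and include short proofs for our setting.

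To our knowledge, the sharpest earlier description of $u_0$ is in the sequel \cite{GM2} by Golovaty and Montero. They prove that the limiting geodesic is unique and that $|x-a|\,|\nabla\psi_0(x)|\to0$, in both cases without a rate, and they reduce the harmonic map equation to the sinh-Gordon equation. One of their energy expansions is obtained under the hypothesis $\psi_0\in W^{1,\infty}$. By Theorem \ref{thm_reg}, this hypothesis always holds.

The function $\tau$ is Hirota's multi-soliton function \cite{Hir}, and we verify \eqref{formula} by Date's method \cite{Date}. Solutions of this kind, with finitely or infinitely many solitons, underlie the constant mean curvature ``multibubbletons'' of Sterling and Wente \cite{SW}. Exponential decay at the defect has a counterpart for the ends of constant mean curvature surfaces \cite{KKS}. The new point is that the infinite-soliton solutions exhaust all defects: a Fourier mode $e^{i(j+1/2)\theta}$ of the linearized problem corresponds to one soliton, and the soliton amplitudes can be fitted to any small solution. The proof of Theorem \ref{thm_generic} adapts known approaches to generic uniqueness and nondegeneracy \cite{AL,Wh} and uses weighted spaces as in \cite{LMc}. For related genericity questions, see \cite{LM} on maps into the circle and \cite{Li} on harmonic maps in higher dimensions.

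Section 2 fixes the notation and recalls the standard results that we use. Theorem \ref{thm_formula} is proved in Section 3, Theorem \ref{thm_reg} in Section 4, and Theorems \ref{thm_generic} and \ref{thm_converse} in Section 5.

\section{Notation}

We write $M_a^3$ for the antisymmetric $3\times3$ matrices, $\langle A,B\rangle=\tr(A^TB)$ and $[A;B]=AB-BA$. The nearest point projection onto $\cP$ is denoted by $Q$. Around a defect $b$ we use the coordinates
$$
z=x-b=re^{i\theta},\qquad t=-\ln r.
$$
The notation $F=O_*(r^\sigma)$ means that $|\nabla^kF|\le C_kr^{\sigma-k}$ near the defect for every $k\ge0$.

A function $\varphi$ of $\theta$, or of $(t,\theta)$, is {\em antiperiodic} if it changes sign when $\theta$ increases by $2\pi$. Its Fourier frequencies are then $j+\frac12$, $j\in\Z$. We let $\varphi^-$ be the part with frequencies $\pm\frac12$ and put $\varphi^+=\varphi-\varphi^-$. If $\|\cdot\|$ denotes the norm of $L^2(0,2\pi)$ in the variable $\theta$, then
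\begin{equation}\label{gap}
\|\varphi_\theta\|^2-\tfrac14\|\varphi\|^2\ge\tfrac89\|\varphi^+_\theta\|^2\ge2\|\varphi^+\|^2.
\end{equation}

A non-contractible loop in $\cP$ has the form $n\otimes n$ with $n$ an antiperiodic unit vector, and $\frac12|\nabla(n\otimes n)|^2=|\nabla n|^2$. Set
$$
n_*(\theta)=\left(\cos\tfrac\theta2,\sin\tfrac\theta2,0\right),\qquad\gamma_0=n_*\otimes n_*.
$$
By \eqref{gap}, $\|n_\theta\|^2\ge\pi/2$. Equality forces $n^+=0$, that is, $n=Rn_*$ with $R\in SO(3)$. Likewise, any sequence of such loops with $\|n_\theta\|^2\to\pi/2$ has a subsequence that converges in $W^{1,2}$ to some $Rn_*$.

For $g\in\cG$, let $\cA_g$ be the set of maps $v$ with trace $g$ that belong to $W^{1,2}(\Omega\setminus B_\rho(b);\cP)$ for some $b\in\Omega$ and all $\rho>0$. Such a map $v=n\otimes n$ is non-contractible on almost every small circle around its defect $b$. For $B_\rho(b)\subset\Omega$ we define the excess and the renormalized energy by
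\begin{align*}
D(v;\rho)&=\int_{-\ln\rho}^\infty\left(\|n_t\|^2+\|n_\theta\|^2-\frac\pi2\right)dt\in[0,\infty],\\
\cE(v)&=\frac12\int_{\Omega\setminus B_\rho(b)}|\nabla v|^2-\frac\pi2\ln\frac1\rho+D(v;\rho).
\end{align*}
The second quantity does not depend on $\rho$. By \eqref{upper}, $\cE(u_0)<\infty$.

If $v$ is harmonic, its Hopf differential $H_v=\tr((\partial_zv)^2)$ is holomorphic away from the defect, and
\begin{equation}\label{hopf}
-2z^2H_v=|n_\theta|^2-|n_t|^2-2i\,n_t\cdot n_\theta.
\end{equation}

\begin{definition}
A smooth harmonic map $v$ from a punctured disk to $\cP$ is {\em stationary} if it is non-contractible around the puncture, has finite excess, and $H_v$ has zero residue at the puncture.
\end{definition}

We will use the following classical results.
\begin{enumerate}
\item[(F1)] A $\cP$-valued local minimizer of the Dirichlet integral in a planar domain is smooth, up to any part of the boundary where its trace is smooth. Its local $C^k$ norms are bounded in terms of the energy and the boundary data. Smooth maps are dense among $\cP$-valued $W^{1,2}$ maps on a planar domain with given smooth trace \cite{Mor,SU}.
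\item[(F2)] Harmonic maps from a disk to $\mathbb S^2$ with energy below an absolute constant are bounded in $C^\infty_{loc}$ \cite{SaU}.
\item[(F3)] Let $\varphi$ be a smooth vector function on a connected planar open set, with $|\Delta\varphi|\le C(|\varphi|+|\nabla\varphi|)$ locally. If $\varphi$ vanishes on an open subset, or has zero Cauchy data on a smooth boundary arc up to which these hypotheses hold, then $\varphi\equiv0$ \cite{Aro}.
\end{enumerate}

\section{Proof of Theorem \ref{thm_formula}}

The argument consists of seven lemmas. We first reduce the problem to stationary maps, then construct the explicit solutions, and finally show that there are no others. The first lemma is contained in \cite{MRV1,MRV2}; the symmetry of $W$ allows for a short proof.

\begin{lemma}\label{lem_min}
Every limiting map minimizes $\cE$ in $\cA_g$. Every minimizer of $\cE$ in $\cA_g$ is smooth in $\overline\Omega$ away from its defect, and stationary near the defect.
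\end{lemma}

\begin{proof}
Let $v\in\cA_g$ have defect $b$ and $\cE(v)<\infty$. Both $v$ and $u_0$ have finite excess. Hence there are radii $\rho_k\to0$ and $R\in SO(3)$ such that $v(b+2\rho_ke^{i\theta})$ and $Ru_0(a+\rho_ke^{i\theta})R^T$ converge in $W^{1,2}$ to the same closed geodesic. Replace $v$ by $Ru_0(\cdot-b+a)R^T$ in $B_{\rho_k}(b)$. In $B_{2\rho_k}(b)\setminus B_{\rho_k}(b)$, interpolate linearly in $t$ and apply $Q$. This changes $\cE(v)$ by $o(1)$. In view of (F1), it is therefore enough to prove $\cE(u_0)\le\cE(v)$ when $v$ is smooth in $\overline\Omega\setminus\{b\}$ and equals $Ru_0(\cdot-b+a)R^T$ near $b$.

Move $b$ to $a$ along a smooth path in $\Omega$, and cut off the stream function of the velocity to a small disk that follows the path. The resulting flow gives an area-preserving diffeomorphism $\Phi$ of $\overline\Omega$ that is the identity near $\partial\Omega$ and equals $x-b+a$ near $b$. The pairs $(x,S)$ with $S\in SO(3)$ and $S\,u_0(\Phi(x))S^T=v(x)$ form a smooth fiber bundle over $\overline\Omega\setminus\{b\}$. The base is the product of a circle and an interval, so the section $S\equiv R$ near $b$ extends to a smooth global section $S(x)$.

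Put $v_\eps=S\,(u_\eps\circ\Phi)\,S^T$. Then $v_\eps=g$ on $\partial\Omega$ and $\int_\Omega W(v_\eps)=\int_\Omega W(u_\eps)$. For a small fixed $\rho$, the Dirichlet integral of $v_\eps$ over $B_\rho(b)$ equals that of $u_\eps$ over $B_\rho(a)$. By the strong convergence of $u_\eps$ away from $a$,
$$
0\le E_\eps(v_\eps)-E_\eps(u_\eps)\longrightarrow\cE(v)-\cE(u_0).
$$

A minimizer $v$ of $\cE$ is smooth away from its defect $b$ by (F1). Deform it by $x\mapsto x+s\eta(x)e$, where $e\in\mathbb C$ and $\eta\in C_c^\infty(\Omega)$ equals $1$ near $b$. The derivative of $\cE$ at $s=0$ is a nonzero multiple of $\re(e\int H_v\,\partial_{\bar z}\eta)=-\pi\re(e\Res_bH_v)$. Hence the residue vanishes.
\end{proof}

In what follows we write $j'=-1-j$, so that $\sigma_{j'}=\sigma_j$ and $p_{j'}=-1/p_j$. Since $p_m>4m$ for $m\ge1$, the sums $p_j+p_k$ never vanish.

\begin{lemma}\label{lem_tau}
We have $\kappa_I\le e^{4|I|}$. Consequently $\tau$ is an entire function of summable sequences with entries in any commutative Banach algebra, and $\tau(y)=1+\sum y_j+O(\|y\|_{\ell^1}^2)$ near $0$. For complex sequences,
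\begin{equation}\label{conj}
\overline{\tau\big((y_j)_j\big)}=\tau\big((\overline{y_{j'}})_j\big).
\end{equation}
\end{lemma}

\begin{proof}
A factor of $\kappa_I$ whose two indices have the same sign is at most $1$. The factor with indices $m$ and $l'$, where $m,l\ge1$, is
$$
\left(\frac{p_mp_l+1}{p_mp_l-1}\right)^2\le\left(1+\frac1{ml}\right)^2.
$$
Therefore $\ln\kappa_I\le2(\sum_{l=1}^{|I|}1/l)^2\le4|I|$ by the Cauchy-Schwarz inequality. The terms of degree $N$ in $\tau(y)$ are thus bounded by $(e^4\|y\|_{\ell^1})^N/N!$. Finally, \eqref{conj} holds because $\kappa_I$ is unchanged by $p_j\mapsto-1/p_j$.
\end{proof}

The next lemma is the classical reduction to the sinh-Gordon equation; compare \cite{GM2}. Until the end of the proof of Lemma \ref{lem_main}, $\Delta=\partial_t^2+\partial_\theta^2$.

\begin{lemma}\label{lem_frame}
Let $n:\{t>0\}\to\mathbb S^2$ be an antiperiodic harmonic map with $|n_\theta|^2-|n_t|^2=\frac14$ and $n_t\cdot n_\theta=0$. Set $e_1=n_\theta/|n_\theta|$ and $e_2=n\times e_1$, and define $\omega$ by
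\begin{equation}\label{frame}
n_\theta=\tfrac12\cosh\omega\;e_1,\qquad n_t=\tfrac12\sinh\omega\;e_2.
\end{equation}
Then $\omega$ is antiperiodic, it determines $n$ up to a constant rotation, and
\begin{equation}\label{sg}
\Delta\omega+\tfrac14\sinh\omega\cosh\omega=0.
\end{equation}
\end{lemma}

\begin{proof}
The vectors $n_t$ and $e_1$ are antiperiodic and $e_2$ is periodic, so $\omega$ is antiperiodic. The $e_2$-components of the equations $n_{t\theta}=n_{\theta t}$ and $\Delta n=-|\nabla n|^2n$ give
$$
\partial_te_1\cdot e_2=\omega_\theta,\qquad\partial_\theta e_1\cdot e_2=-\omega_t.
$$
Together with \eqref{frame}, these form a linear first-order system for the frame $(n,e_1,e_2)$ whose coefficients depend only on $\omega$. The frame is therefore determined by its value at one point. Also, $\Delta\omega=\partial_te_1\cdot\partial_\theta e_2-\partial_\theta e_1\cdot\partial_te_2=-\frac14\sinh\omega\cosh\omega$.
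\end{proof}

Let $\ell^1_*$ be the real Banach space of sequences $d\in\ell^1(\cI)$ with $d_{j'}=\overline{d_j}$. For small $d\in\ell^1_*$ and $t\ge0$, define
$$
y_j=d_je^{-\sigma_jt+i(j+\frac12)\theta},\qquad q_j=\frac{1-p_j}{1+p_j}=-\frac j{\sigma_j},
$$
and, with products and quotients of sequences taken termwise,
\begin{equation}\label{sol}
\omega_d=\ln\frac{\tau(y)}{\tau(-y)},\qquad G=e^{i\theta/2}\,\frac{\tau(qy)}{\tau(y/q)}.
\end{equation}
All these values of $\tau$ are close to $1$. If $w=\varrho e^{-t+i\theta}$ and $d_j=-\sigma_j\varrho^{\sigma_j}c_j$, then $q_jy_j=j\zeta_j$ and $y_j/q_j=(j+1)\zeta_j$, so $G=G_c(w)$. For admissible $c$, the sequence $d$ is small when $\varrho$ is small.

\begin{lemma}\label{lem_soliton}
For small $d\in\ell^1_*$, the map $n$ with stereographic coordinate $G$ satisfies the hypotheses of Lemma \ref{lem_frame}, and \eqref{frame} holds with $\omega=\omega_d$.
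\end{lemma}

\begin{proof}
Since $\overline{y_{j'}}=y_j$ and $q_{j'}=-1/q_j$, the identity \eqref{conj} shows that $\tau(\pm y)$ is real and that
\begin{equation}\label{reality}
\overline{\tau(qy)}=\tau(-y/q),\qquad\overline{\tau(y/q)}=\tau(-qy).
\end{equation}
Increasing $\theta$ by $2\pi$ changes $y$ into $-y$, and hence $G$ into $-1/\overline G$. So $n$ is antiperiodic.

Truncations of $d$ give solutions that converge with all derivatives, locally in $\{t>0\}$. We may therefore assume that only finitely many $d_j$ are nonzero, and we restrict all indices to these. Write $\omega=\omega_d$, $s=\theta+it$ and
$$
\Theta(\lambda)=\tfrac i8(\lambda s+\lambda^{-1}\bar s),\qquad\text{so that}\qquad y_j=d_je^{2\Theta(p_j)}.
$$
Let $V_\pm$ be the space of functions $\Phi(\lambda)=e^{\Theta(\lambda)}P(\lambda)$ with the following properties: $P$ is rational, its poles in $\mathbb C\setminus\{0\}$ are simple and lie among the $-p_j$, and
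\begin{equation}\label{res}
\Res_{\lambda=-p_j}\Phi=\mp2p_jd_j\,\Phi(p_j)\qquad\text{for all }j.
\end{equation}
Call $\Phi$ {\em regular} if $P$ is finite at $0$ and $\infty$, that is, $P=P_\infty+\sum_jr_j/(\lambda+p_j)$. For regular $\Phi$, condition \eqref{res} reads
$$
(\Id\pm M)\,(r_j)_j=\mp P_\infty\,(2p_jy_j)_j,\qquad M_{jk}=\frac{2p_jy_j}{p_j+p_k}.
$$
By Cauchy's determinant formula, $\det(\Id\pm M)=\tau(\pm y)\ne0$. Hence every regular element of $V_\pm$ equals $P_\infty\Phi_\pm$, where $\Phi_\pm=e^\Theta P_\pm$ is the one with $P_\infty=1$. By the formula for the determinant of a rank-one perturbation,
$$
P_\pm(\lambda)=\frac1{\tau(\pm y)}\det\left(\delta_{jk}\pm M_{jk}\frac{\lambda-p_j}{\lambda+p_k}\right)=\frac1{\tau(\pm y)}\,\tau\left(\pm\Big(\frac{\lambda-p_j}{\lambda+p_j}\,y_j\Big)_j\right).
$$
In particular, $P_\pm(0)=e^{\mp\omega}$.

Multiplication by $\lambda$ or $\lambda^{-1}$ exchanges $V_+$ and $V_-$. Since the coefficients in \eqref{res} do not depend on $s$, the functions $\partial_s\Phi_\pm$ and $\partial_{\bar s}\Phi_\pm$ belong to $V_\pm$. Thus $\partial_s\Phi_+-\frac{i\lambda}8\Phi_-$ is a regular element of $V_+$. Similarly, $\partial_{\bar s}\Phi_\pm-\frac i{8\lambda}e^{\mp2\omega}\Phi_\mp$ is a regular element of $V_\pm$, and it has $P_\infty=0$. We conclude that
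\begin{equation}\label{lax}
\partial_s\Phi_+=k\,\Phi_++\frac{i\lambda}8\Phi_-,\qquad\partial_{\bar s}\Phi_\pm=\frac i{8\lambda}e^{\mp2\omega}\Phi_\mp,
\end{equation}
where $k$ does not depend on $\lambda$.

Put $\alpha=\Phi_+(1)$ and $\beta=\Phi_+(-1)$. Then $G=\alpha/\beta$, and \eqref{reality} gives $\Phi_-(1)=e^\omega\bar\beta$ and $\Phi_-(-1)=e^\omega\bar\alpha$. By \eqref{lax},
\begin{equation}\label{Gs}
G_s=\frac i8e^{\omega}\,\frac{|\alpha|^2+|\beta|^2}{\beta^2},\qquad G_{\bar s}=\frac i8e^{-\omega}\,\frac{|\alpha|^2+|\beta|^2}{\beta^2}.
\end{equation}
The second equation in \eqref{lax} also shows that
$$
e^\omega(|\alpha|^2+|\beta|^2)=\Phi_+(1)\Phi_-(-1)+\Phi_+(-1)\Phi_-(1)
$$
has zero $\bar s$-derivative. Therefore
$$
G_{s\bar s}=-2G_s\frac{\beta_{\bar s}}\beta=\frac i4e^{-\omega}G_s\frac{\bar\alpha}\beta=\frac{2\overline G\,G_sG_{\bar s}}{1+|G|^2},
$$
which is the harmonic map equation in the stereographic coordinate. Finally, \eqref{Gs} yields
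$$
\frac{2G_\theta}{1+|G|^2}=\frac12\cosh\omega\;\frac{i\bar\beta}\beta,\qquad\frac{2G_t}{1+|G|^2}=\frac i2\sinh\omega\;\frac{i\bar\beta}\beta.
$$
The metric of $\mathbb S^2$ is $4|dG|^2/(1+|G|^2)^2$, and multiplication by $i$ corresponds to the cross product with $n$. So this is \eqref{frame}.
\end{proof}

We now show that the functions $\omega_d$ account for all the relevant small solutions of \eqref{sg}.

\begin{lemma}\label{lem_complete}
Let $\omega$ be a smooth antiperiodic solution of \eqref{sg} in $\{t\ge0\}$. Suppose that $|\omega|+|\omega_\theta|\le\delta$ and that $\|\omega^-(t)\|\le\frac14\|\omega(t)\|$ for all $t$. If $\delta$ is small enough, then $\omega=\omega_d$ for some $d\in\ell^1_*$ with $\|d\|_{\ell^1}\le C\delta$.
\end{lemma}

\begin{proof}
Let $Y(t)=\|\omega(t)\|^2$. By \eqref{sg} and \eqref{gap},
$$
\tfrac12Y''\ge2\|\omega^+\|^2-C\delta^2Y\ge\tfrac12Y.
$$
Since $Y$ is bounded, the maximum principle gives $\|\omega(t)\|\le Ce^{-t/2}$.

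Apply Lemma \ref{lem_tau} in the algebra of $4\pi$-periodic functions with absolutely convergent Fourier series. It shows that $d\mapsto\omega_d(0,\cdot)$ is analytic near $0$ with values in this algebra, and that
$$
\omega_d(0,\theta)=2\sum_{j\in\cI}d_je^{i(j+\frac12)\theta}+O(\|d\|_{\ell^1}^2).
$$
The Fourier coefficients of $\omega^+(0,\cdot)$ form an element of $\ell^1_*$ of norm at most $C\delta$. By the inverse function theorem, there is $d$ with $\|d\|_{\ell^1}\le C\delta$ and $\omega_d^+(0,\cdot)=\omega^+(0,\cdot)$. The function $\omega_d$ is continuous in $\{t\ge0\}$ and bounded by $C\delta e^{-t}$. It solves \eqref{sg} by Lemmas \ref{lem_frame} and \ref{lem_soliton}.

Set $\varphi=\omega-\omega_d$ and $M=\sup_te^{t/2}\|\varphi(t)\|<\infty$. Then
$$
\Delta\varphi+\tfrac14\varphi=h,\qquad\|h(t)\|\le C\delta^2Me^{-t/2}.
$$
The function $N=\|\varphi^+\|$ vanishes at $t=0$ and at infinity. By \eqref{gap}, $N''\ge2N-\|h\|$ wherever $N>0$. The maximum principle gives $N\le C\delta^2Me^{-t/2}$. The remaining part satisfies $\varphi^-_{tt}=h^-$ and decays, so
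$$
\varphi^-(t)=\int_t^\infty(t'-t)\,h^-(t')\,dt',\qquad\|\varphi^-(t)\|\le C\delta^2Me^{-t/2}.
$$
Hence $M\le C\delta^2M$, and $M=0$ for small $\delta$.
\end{proof}

\begin{lemma}\label{lem_main}
There are absolute constants $\delta_0,\rho_0>0$ with the following property. If $v$ is stationary in $B_1(0)\setminus\{0\}$ and $D(v;1)\le\delta_0$, then $v(z)=R\,U_c(f(z))R^T$ for $0<|z|<\rho_0$. Here $R\in SO(3)$, $|c_m|\le64^m$, and $f(z)=z+O(z^3)$ is holomorphic and bounded by $1$ in $B_{1/4}(0)$.
\end{lemma}

\begin{proof}
Write $v=n\otimes n$ and fix a small $\delta>0$. We claim that, if $\delta_0$ is small enough, then for each $T\ge1$ there is $R_T\in SO(3)$ with
\begin{equation}\label{close}
\|n-R_Tn_*\|_{C^2(\{|t-T|\le1/2\})}\le\delta.
\end{equation}
Indeed, consider a sequence of antiperiodic harmonic maps on $\{|t|<1\}$ whose excess over this strip tends to $0$. By \eqref{gap}, $n_t$ and $n^+_\theta$ tend to $0$ in $L^2$, while $n^-_\theta$ is uniformly bounded. The energy in any disk of radius $\rho$ is thus at most $C\rho^2+o(1)$. By (F2), a subsequence converges in $C^\infty_{loc}$. The limit has $n_t=0$ and $n^+=0$, so it equals some $Rn_*$. This proves the claim. The same argument shows that the left side of \eqref{close} can be made to tend to $0$ as $T\to\infty$.

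By \eqref{hopf} and \eqref{close}, the holomorphic function $F=-8z^2H_v$ satisfies $|F-1|\le C\delta$ for $0<|z|\le1/e$, and $F\to1$ as $z\to0$. Since $H_v$ has no residue, $F=1+O(z^2)$. Define
$$
f(z)=z\exp\int_0^z\frac{\sqrt{F(z')}-1}{z'}\,dz'.
$$
Then $f=z+O(z^3)$ and $H_v=-\frac18(f'/f)^2$. The function $\ln(f/z)$ and its derivatives are $O(\delta)$ in $B_{1/3}(0)$. So $f$ is injective in $B_{1/4}(0)$, and the image of this disk contains $\overline{B_{1/8}(0)}$.

From now on let $(t,\theta)$, $t\ge0$, be the coordinates given by $f(z)=\frac18e^{-t+i\theta}$. They differ from a translate of the old ones by $O(\delta)$ in $C^2$. Thus \eqref{close} holds in the new coordinates, with $C\delta$ in place of $\delta$, and still $n_t\to0$ as $t\to\infty$. By \eqref{hopf}, Lemma \ref{lem_frame} now applies, and the resulting function $\omega$ satisfies $|\omega|+|\omega_\theta|\le C\delta$.

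The harmonic map equation gives $\partial_t(n\times n_t)+\partial_\theta(n\times n_\theta)=0$. Hence $\int_0^{2\pi}n\times n_t\,d\theta$ does not depend on $t$, and it vanishes because $n_t\to0$. By \eqref{frame}, this means that
$$
\int_0^{2\pi}\sinh\omega\;e_1\,d\theta=0\qquad\text{for every }t.
$$
For fixed $t$, the vector $e_1$ is a constant rotation of $(-\sin\frac\theta2,\cos\frac\theta2,0)$ up to an error $O(\delta)$. It follows that $\|\omega^-\|\le C\delta\|\omega\|$.

By Lemma \ref{lem_complete}, $\omega=\omega_d$ for a small $d$. By Lemmas \ref{lem_frame} and \ref{lem_soliton}, $n$ is a constant rotation of the map defined by \eqref{sol}. This is the assertion, with $c_j=-8^{\sigma_j}d_j/\sigma_j$.
\end{proof}

\begin{lemma}\label{lem_exp}
Let $|c_l|\le K^l$ for all $l\geq1$ and $c_l=0$ for $1\le l<m$. Let $f=z+O(z^3)$ be holomorphic and bounded by $K$ in $B_{1/K}(0)$. Then $G_c(f(z))=e^{-\chi+i\vartheta}$, where
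\begin{align}
\chi&=\chi_m+O_*(r^{\sigma_m+1}),&\chi_m&=2r^{\sigma_m}\re\big(c_me^{i(m+\frac12)\theta}\big),\label{chi}\\
\vartheta&=\tfrac\theta2+h+O_*(r^{2\sigma_m}),&h&=\tfrac12\im\ln(f(z)/z).\label{vartheta}
\end{align}
In particular,
\begin{equation}\label{decay}
U_c(f(z))-\gamma_0(\theta)=O_*(r^{\sqrt2}),\qquad\text{and it is }O_*(r^2)\text{ if }c_1=0.
\end{equation}
The constants, and the disk in which these estimates hold, depend only on $K$ and $m$.
\end{lemma}

\begin{proof}
For small $|w|$, the $C^k$ norms of $(1+|j|)\zeta_j$ on a unit strip of the cylinder have sum at most $C_k|w|^{\sigma_m}$. Lemma \ref{lem_tau}, applied in the algebra $C^k$, gives
$$
\ln G_c(w)=\tfrac i2\arg w-\sum_{j\in\cI}\zeta_j+O_*(|w|^{2\sigma_m}),
$$
and the sum is real. Now substitute $w=f(z)$, and use $\sigma_{m+1}\ge\sigma_m+1$, $2\sigma_m\ge\sigma_m+1$ and $h=O_*(r^2)$. For \eqref{decay}, note also that $\sigma_2=\sqrt6>2$.
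\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_formula}]
By Lemma \ref{lem_min}, $u_0$ is stationary near $a$, and $D(u_0;\rho)\le\delta_0$ for small $\rho$. Apply Lemma \ref{lem_main} to $u_0(a+\rho z)$ and scale back. This proves \eqref{rep}.

By Lemma \ref{lem_soliton}, any representation \eqref{rep} has $H_{u_0}=-\frac18(f'/f)^2$, which determines $f$. By \eqref{decay}, $u_0$ determines $R\gamma_0R^T$, and hence $R$ up to the factor $\mathrm{diag}(-1,-1,1)$. Conjugating $U_c$ by this matrix gives $U_{-c}$, because $G_{-c}$ is obtained from $-G_c$ by adding $2\pi$ to $\arg w$. Finally, if $c$ and $\tilde c$ first differ at the index $m$, then
$$
\ln G_{\tilde c}-\ln G_c=2|w|^{\sigma_m}\re\big((c_m-\tilde c_m)e^{i(m+\frac12)\arg w}\big)+o(|w|^{\sigma_m}),
$$
so $U_c\ne U_{\tilde c}$.
\end{proof}

The proof applies to every minimizer of $\cE$. In particular, $|c_1|$ is a well-defined function of such a minimizer.

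\section{Proof of Theorem \ref{thm_reg}}

By Lemma \ref{lem_min}, $\psi_0$ is smooth in $\overline\Omega\setminus\{a\}$, so we only need to work near $a$. We may assume that $R=\Id$. There are three steps.

\medskip
{\em Step 1---The current.} In the notation of Lemma \ref{lem_exp}, we have $n_1+in_2=e^{i\vartheta}/\cosh\chi$ and $n_3=\tanh\chi$. The entries of $j(u_0)$ are the vector fields $j_{kl}=n_k\nabla n_l-n_l\nabla n_k$. Therefore
$$
j_{12}=\frac{\nabla\vartheta}{\cosh^2\chi},\qquad j_{13}+ij_{23}=\frac{e^{i\vartheta}}{\cosh\chi}\left(\nabla\chi-i\tanh\chi\,\nabla\vartheta\right).
$$
By \eqref{chi} and \eqref{vartheta}, $j_{12}-\hat\theta/(2r)$, $j_{13}$ and $j_{23}$ are bounded. Since $\nabla\psi_0\in L^2$ and $1/r\notin L^2$, the term containing $\Lambda_0$ in \eqref{current} is exactly the contribution $\hat\theta/(2r)$ to $j_{12}=-j_{21}$. If $c_l=0$ for $1\le l<m$, we obtain
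\begin{align}
\nabla^\perp(\psi_0)_{12}&=\nabla h+O_*(r^{2\sigma_m-1}),\label{psi1}\\
\nabla^\perp\big((\psi_0)_{13}+i(\psi_0)_{23}\big)&=e^{i\theta/2}\left(\nabla\chi_m-\frac i{2r}\chi_m\hat\theta\right)+O_*(r^{\sigma_m}).\label{psi2}
\end{align}
Here $h$ is smooth and $\nabla h(a)=0$.

\medskip
{\em Step 2---The case $c\ne0$.} Let $m$ be the first index with $c_m\ne0$. By \eqref{psi1} and \eqref{psi2}, $\nabla\psi_0$ is the sum of a smooth field that vanishes at $a$ and a field that is $O_*(r^{\sigma_m-1})$. Since $m<\sigma_m<m+1$, the latter is of class $C^{m-1,\sigma_m-m}$ and vanishes at $a$. Hence $\psi_0\in C^{m,\sigma_m-m}(\overline\Omega)\subset C^{1,\sqrt2-1}(\overline\Omega)$ and $\nabla\psi_0(a)=0$.

Suppose that $\psi_0\in C^{m,\alpha}$ near $a$ with $\alpha>\sigma_m-m$. The left side of \eqref{psi2} is $o(r^{m-1})$, so its Taylor polynomial of degree $m-1$ at $a$ vanishes. It is therefore $O(r^{m-1+\alpha})=o(r^{\sigma_m-1})$. But its radial component is $\sigma_me^{i\theta/2}\chi_m/r+O(r^{\sigma_m})$, and $\chi_m/r$ is a nonzero homogeneous function of degree $\sigma_m-1$. This is a contradiction.

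\medskip
{\em Step 3---The case $c=0$.} Now $\chi=0$ and $\vartheta=\theta/2+h$ near $a$. Thus $\nabla^\perp\psi_0$ is $\nabla h$ times a constant matrix, so $\psi_0$ is smooth and $\nabla\psi_0(a)=0$. Locally in $\Omega\setminus\{a\}$ we have $\Delta n_3+|\nabla n|^2n_3=0$, and (F3) gives $n_3\equiv0$. So $u_0$ takes values in the geodesic $\gamma_0$. It winds once around $\gamma_0$ on small circles centered at $a$, and by homotopy it does so on $\partial\Omega$. \qed

\section{Proof of Theorems \ref{thm_generic} and \ref{thm_converse}}

Let $\cM_g$ be the set of minimizers of $\cE$ in $\cA_g$. By Lemma \ref{lem_min}, it is nonempty and contains all limiting maps for $g$. We give $\cM=\bigcup_{g\in\cG}\cM_g$ the metric obtained by adding the $L^2$ distance between two maps and the distance in $\cG$ between their traces.

\begin{lemma}\label{lem_compact}
Let $g_k\to g$ in $\cG$, and let $u_k\in\cM_{g_k}$ have defect $a_k$. Along a subsequence, $a_k\to a\in\Omega$ and $u_k\to u\in\cM_g$ in $C^\infty_{loc}(\overline\Omega\setminus\{a\})$. Moreover, the data $(R_k,f_k,c^k)$ of $u_k$ satisfy the bounds of Lemma \ref{lem_exp} with a fixed $K$, and they converge to data for $u$.
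\end{lemma}

\begin{proof}
Let $e(g)$ be the minimum of $\cE$ in $\cA_g$. Modifying an element of $\cM_g$ near $\partial\Omega$ shows that $\limsup e(g_k)\le e(g)$.

To keep $a_k$ away from the boundary we argue as in \cite{BBH,GM}. Let $\delta_k=\mathrm{dist}(a_k,\partial\Omega)$. There are $N$ and $r_0$, depending on $\Omega$, such that for $N\delta_k<r<r_0$ the set $\Omega\cap B_r(a_k)$ is bounded by a circular arc of length at most $3\pi r/2$ and an arc of $\partial\Omega$ of length at most $Cr$. The loop formed by $u_k$ on these arcs is non-contractible. So the lift $n$ has length at least $\pi-Cr$ on the circular arc, and the integral of $|\nabla n|^2$ over this arc is at least $2\pi/(3r)-C$. Integrating in $r$ and using $D\ge0$, we find
$$
\cE(u_k)\ge\left(\frac{2\pi}3-\frac\pi2\right)\ln\frac1{\delta_k}-C.
$$
Hence, along a subsequence, $a_k\to a\in\Omega$.

Since $D\ge0$, the energies of $u_k$ are bounded outside each ball $B_\rho(a)$. By (F1), a subsequence converges in $C^\infty_{loc}(\overline\Omega\setminus\{a\})$ to some $u\in\cA_g$. For every small $\rho$,
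$$
0\le\limsup_kD(u_k;\rho)\le e(g)-\left(\frac12\int_{\Omega\setminus B_\rho(a)}|\nabla u|^2-\frac\pi2\ln\frac1\rho\right).
$$
The term in parentheses tends to $\cE(u)\ge e(g)$ as $\rho\to0$. Thus $u\in\cM_g$, and there is a fixed $\rho$ with $D(u_k;\rho)\le\delta_0$ for all large $k$. Lemma \ref{lem_main} gives uniform bounds on the data. Along a further subsequence, $R_k$ converges, $f_k$ converges locally uniformly and $c^k$ converges termwise. By dominated convergence in \eqref{tau}, the limit data represent $u$.
\end{proof}

In particular, convergence in $\cM$ implies all the convergences in this lemma, and $|c_1|$ is continuous on $\cM$.

\begin{lemma}\label{lem_baire}
The set $\cG_1$ of those $g$ for which $\cM_g$ is a single map is dense in $\cG$.
\end{lemma}

\begin{proof}
For $A\in C^\infty(\partial\Omega;M_a^3)$ and $u\in\cM$, let
$$
\ell_A(u)=\int_{\partial\Omega}\langle\partial_\nu u,[A;u]\rangle.
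$$
By Lemma \ref{lem_compact}, the set of $g$ for which the oscillation of $\ell_A$ on $\cM_g$ is less than $1/k$ is open. We show that it is dense.

Fix $g$ and put $g_s=e^{sA}ge^{-sA}$ for small $s>0$. By Lemma \ref{lem_compact}, the elements $v$ of $\cM_g$ and $\cM_{g_s}$ are uniformly smooth in a fixed collar of $\partial\Omega$. Extend $A$ with support in this collar. Since $v$ is harmonic,
$$
\cE(e^{\pm sA}ve^{\mp sA})=\cE(v)\pm s\,\ell_A(v)+O(s^2).
$$
For $u\in\cM_g$ and $v\in\cM_{g_s}$, minimality gives
$$
\cE(v)\le\cE(u)+s\,\ell_A(u)+O(s^2),\qquad\cE(u)\le\cE(v)-s\,\ell_A(v)+O(s^2).
$$
Adding these, we get $\ell_A(v)\le\min_{\cM_g}\ell_A+O(s)$. Lemma \ref{lem_compact} gives $\ell_A(v)\ge\min_{\cM_g}\ell_A-o(1)$. So the oscillation of $\ell_A$ on $\cM_{g_s}$ tends to $0$ with $s$.

The space $\cG$ is completely metrizable. Let $k$ range over the positive integers and $A$ over a countable dense set. By Baire's theorem, for a dense set of $g$ every $\ell_A$ is constant on $\cM_g$. Every vector field $\xi$ tangent to $\cP$ along $g$ has the form $[A;g]$, with $A=[\xi;g]$. For such $g$, any two elements of $\cM_g$ therefore have the same Cauchy data on $\partial\Omega$, and they coincide by (F3).
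\end{proof}

We now introduce coordinates near a fixed $u\in\cM_g$ with defect $a$. Let $\mu\in\{\frac54,\frac74\}$; the point of these values is that $1<\frac54<\sqrt2<\frac74<2$. Let $X_\mu$ and $Y_\mu$ be the Hilbert spaces of vector fields tangent to $\cP$ along $u$ with the norms
$$
\|\xi\|_{X_\mu}^2=\sum_{k=0}^2\int_\Omega r^{2k-2-2\mu}|\nabla^k\xi|^2,\qquad\|F\|_{Y_\mu}^2=\int_\Omega r^{2-2\mu}|F|^2.
$$
Near $a$, these say that $e^{\mu t}\xi\in W^{2,2}$ and $e^{\mu t}r^2F\in L^2$ on the cylinder. Fix $\eta\in C_c^\infty(\Omega)$ equal to $1$ near $a$, and let $Z_\mu=\R^2\times M_a^3\times X_\mu$. For small $p=(b,A,\xi)\in Z_\mu$, define a map $v_p$ with defect $a+b$ by
$$
v_p(x+\eta(x)b)=e^{\eta(x)A}\,Q\big(u(x)+\xi(x)\big)\,e^{-\eta(x)A}.
$$
Its trace is $Q(g+\partial p)$, where $\partial p:=\xi|_{\partial\Omega}$. We write $Z_\mu^0$ for the subspace on which $\partial p=0$.

To define the harmonic map operator in these coordinates, take the tangential part of $\Delta v_p$ at $x+\eta(x)b$, undo the conjugation by $e^{\eta(x)A}$, and project onto $T_{u(x)}\cP$. Call the result $T(p)(x)$. Then $T(p)=0$ if and only if $v_p$ is harmonic. Near $a$, the field $T(p)$ does not depend on $(b,A)$. In cylinder coordinates, $r^2T(p)$ is there affine in $\nabla^2\xi$ and quadratic in $\nabla\xi$, has smooth bounded coefficients, and vanishes when $\xi\equiv0$. Since $W^{2,2}\subset L^\infty\cap W^{1,4}$ on the cylinder, $T$ is a smooth map from a neighborhood of $0$ in $Z_\mu$ to $Y_\mu$. Its derivative at $0$ is
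$$
L(b,A,\xi)=J\big(\xi+\eta[A;u]-\eta\,b\cdot\nabla u\big),
$$
where $J$ is the Jacobi operator of $u$. If we identify the tangent vector $n\otimes\nu+\nu\otimes n$ with $\nu\perp n$, then $J\nu=(\Delta\nu)^\top+|\nabla n|^2\nu$, where $\top$ denotes the part orthogonal to $n$. This operator is formally self-adjoint.

\begin{lemma}\label{lem_chart}
On a neighborhood of $u$ in $\cM$ there is a continuous map $v\mapsto p(v)\in Z_{5/4}$ with $p(u)=0$ and $v=v_{p(v)}$. If $c_1(u)=0$, its restriction to $\{v:c_1(v)=0\}$ is continuous with values in $Z_{7/4}$.
\end{lemma}

\begin{proof}
Let $R$ be a rotation in the representation of $u$. For $v$ near $u$, let $a'$ be its defect, and let $R'$ be the one of its two rotations that is near $R$. Set $b=a'-a$ and $A=\ln(R'R^T)$; these depend continuously on $v$ by Lemma \ref{lem_compact}. Put
$$
\tilde v(x)=e^{-\eta A}\,v(x+\eta b)\,e^{\eta A}.
$$
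By Lemma \ref{lem_compact} and \eqref{decay}, $\tilde v$ depends continuously on $v$ in $C^\infty_{loc}(\overline\Omega\setminus\{a\})$, and $\tilde v-u=O_*(r^{\sqrt2})$ with constants that are uniform along convergent sequences. If $c_1(u)=c_1(v)=0$, the same holds with $O_*(r^2)$. The equation $Q(u+\xi)=\tilde v$ defines the small tangent vector $\xi$ as a smooth function of $(u,\tilde v)$ that vanishes when $\tilde v=u$. So $\xi$ has the same properties, and continuity in $X_\mu$ follows by dominated convergence.
\end{proof}

\begin{lemma}\label{lem_index}
The operator $L:Z_\mu^0\to Y_\mu$ is Fredholm, with index $0$ for $\mu=\frac54$ and index $-2$ for $\mu=\frac74$. There is a finite-dimensional space $V$ of smooth tangent fields along $g$ such that, for both values of $\mu$, $L$ maps $\{p\in Z_\mu:\partial p\in V\}$ onto $Y_\mu$.
\end{lemma}

\begin{proof}
Use a Riemann map that sends $0$ to $a$ to identify $\overline\Omega\setminus\{a\}$ with the half-cylinder $\{t\ge0\}$. By \eqref{decay}, the lift $n$ of $u$ converges with all derivatives to some $Rn_*$ as $t\to\infty$. For large $t$ take $e_1=n_\theta/|n_\theta|$ and $e_2=n\times e_1$. Extend this frame smoothly to $t\ge0$, keeping $e_1$ antiperiodic and $e_2$ periodic. Tangent fields are then given by $\nu=\alpha e_1+\beta e_2$, with $\alpha$ periodic and $\beta$ antiperiodic. After multiplication by the conformal factor, $J$ becomes the sum of
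$$
J_0(\alpha,\beta)=\left(\alpha_{tt}+\alpha_{\theta\theta},\ \beta_{tt}+\beta_{\theta\theta}+\tfrac14\beta\right)
$$
and a first-order operator whose coefficients tend to $0$ as $t\to\infty$. The latter is compact from $e^{-\mu t}W^{2,2}$ to $e^{-\mu t}L^2$ by Rellich's theorem.

On Fourier modes, $J_0$ acts as $\partial_t^2-\lambda^2$. Here $\lambda=|k|$, $k\in\Z$, for $\alpha$, and $\lambda=\sqrt{j(j+1)}$, $j\in\Z$, for $\beta$. If $\lambda>\mu$, the Dirichlet problem for this operator is uniquely solvable in $e^{-\mu t}W^{2,2}(0,\infty)$, with estimates that are uniform in $\lambda$. If $\lambda<\mu$, the equation has exactly one solution in this space without any boundary condition, and the Dirichlet condition imposes one linear constraint on the right-hand side. There are five modes with $\lambda<\frac54$, namely $k=0,\pm1$ and $j=0,-1$. For $\mu=\frac74$ we must add $j=1,-2$. So $J$ with zero boundary values has index $-5$ or $-7$, respectively. The parameters $(b,A)$ raise the index by $5$.

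Suppose that $F\in Y_\mu$ is orthogonal to $J\xi$ for all $\xi$ that are smooth up to $\partial\Omega$ and vanish near $a$. Extend $u$ smoothly across $\partial\Omega$, and extend $F$ by zero. Then $J(r^{2-2\mu}F)=0$ in the sense of distributions away from $a$. By elliptic regularity and (F3), $F=0$. Hence these fields $J\xi$ are dense in $Y_\mu$. Since $L(Z_\mu^0)$ is closed and has finite codimension, finitely many of them span a complement. Let $V$ be spanned by the traces of the corresponding $\xi$, for both values of $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_generic}]
Call $v\in\cM$ {\em good} if $c_1(v)\ne0$ and no two distinct maps in some neighborhood of $v$ in $\cM$ have the same trace. Good maps form an open subset of $\cM$. By Lemma \ref{lem_compact}, the set $\mathcal O$ of those $g$ for which all elements of $\cM_g$ are good is open.

We claim that $\mathcal O$ is dense. By Lemma \ref{lem_baire}, it suffices to approximate $g\in\cG_1$. Let $\cM_g=\{u\}$, and let $V$ be as in Lemma \ref{lem_index}. By the implicit function theorem, the sets
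$$
\Sigma_\mu=\{p\in Z_\mu\text{ near }0:\ T(p)=0,\ \partial p\in V\}
$$
are smooth manifolds, with $\dim\Sigma_{5/4}=\dim V$ and $\dim\Sigma_{7/4}=\dim V-2$. By Sard's theorem, almost every $h\in V$ is a regular value of $\partial:\Sigma_{5/4}\to V$ and lies outside $\partial(\Sigma_{7/4})$. Take such an $h$, small, and let $v\in\cM_{Q(g+h)}$. By Lemma \ref{lem_compact}, $v$ is close to $u$. By Lemma \ref{lem_chart}, $p(v)\in\Sigma_{5/4}$ and $\partial p(v)=h$.

Since $h$ is a regular value, the derivative of $T$ at $p(v)$ is injective on $Z^0_{5/4}$. It has index $0$ there, so it is an isomorphism onto $Y_{5/4}$. By the inverse function theorem, the map $p\mapsto(T(p),\partial p)$, with second component in $W^{3/2,2}(\partial\Omega)$, is injective near $p(v)$. By Lemma \ref{lem_chart}, minimizers near $v$ are therefore determined by their traces.

If $c_1(u)\ne0$, then $c_1(v)\ne0$ by continuity. If $c_1(u)=0$ and $c_1(v)=0$, then Lemma \ref{lem_chart} gives $p(v)\in\Sigma_{7/4}$, contrary to the choice of $h$. So $v$ is good. Thus $Q(g+h)\in\mathcal O$, which proves the claim.

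The set $\mathcal U=\mathcal O\cap\cG_1$ is dense, being the intersection of an open dense set with a dense set. It is also open. Indeed, if $g\in\mathcal U$ and $\cM_g=\{u\}$, then by Lemma \ref{lem_compact} all minimizers for nearby data lie in a neighborhood of $u$ in which maps are determined by their traces.

For $g\in\mathcal U$, every sequence $\eps\to0$ has a subsequence along which $u_\eps$ converges to the only element of $\cM_g$. Hence the whole family converges. The last assertion follows from Theorem \ref{thm_reg}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_converse}]
We may assume that $R=\Id$. We work on $\Omega=B_1(0)$ near the map $u_*(re^{i\theta})=\gamma_0(\theta)$.

\medskip
{\em Step 1---The map $u_*$ is the only element of $\cM_{\gamma_0}$} (compare \cite{MRV2}). Let $u\in\cM_{\gamma_0}$ have defect $b$. By \eqref{rep}, $H_u+\frac18(x-b)^{-2}$ is holomorphic in the complex variable $x\in B_1(0)$. By the residue theorem, the mean of $-2x^2H_u$ over $\partial B_1(0)$ is $\frac14$. By \eqref{hopf} in polar coordinates centered at $0$, this mean is that of $|n_\theta|^2-|n_r|^2=\frac14-|n_r|^2$. So $n_r=0$ on $\partial B_1(0)$, and $u=u_*$ by (F3).

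\medskip
{\em Step 2---At $u_*$, the operator $L:Z^0_{5/4}\to Y_{5/4}$ is an isomorphism.} By Lemma \ref{lem_index}, it suffices to prove injectivity. Here $J$ is exactly $J_0$. If $(b,A,\xi)$ is in the kernel, then the field $\xi+\eta[A;u_*]-\eta\,b\cdot\nabla u_*$ is annihilated by $J_0$ and vanishes at $t=0$. Each of its Fourier modes is therefore a multiple of $\sinh\lambda t$, or of $t$ if $\lambda=0$.

For large $t$, the term with $A$ contributes constants to the modes with $\lambda=0$, and the term with $b$ contributes multiples of $e^t$ to the modes with $\lambda=1$. The rest belongs to $e^{-5t/4}L^2$. This is incompatible with a nonzero multiple of $t$, or of $\sinh\lambda t$ with $\lambda>1$. It is also incompatible with a nonzero multiple of $\sinh t$, because $e^{-t}\notin e^{-5t/4}L^2$. So the field vanishes. It follows that $b=0$, $A=0$ and $\xi=0$.

\medskip
{\em Step 3---Conclusion.} Let $v^\rho(z)=v(\rho z)$ and $g^\rho=v^\rho|_{\partial B_1(0)}$. For small $\rho$, the map $v^\rho$ is harmonic by Lemma \ref{lem_soliton} and conformal invariance. By \eqref{decay}, $g^\rho\to\gamma_0$ in $\cG$, and $v^\rho=v_p$ for some $p=(0,0,\xi^\rho)$ that tends to $0$ in $Z_{5/4}$ as $\rho\to0$. By Step 1 and Lemmas \ref{lem_compact} and \ref{lem_chart}, the elements of $\cM_{g^\rho}$ also have coordinates that tend to $0$. By Step 2, $p\mapsto(T(p),\partial p)$ is injective near $0$. Hence $\cM_{g^\rho}=\{v^\rho\}$ for small $\rho$. The theorem follows from Lemma \ref{lem_min} by scaling.
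\end{proof}

\end{document}
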